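# Intersection Numbers, Evanescent Regulators and Hidden Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how intersection numbers of twisted $n$-forms behave when independent analytic regulators are sent to zero. For 1-forms, the leading term is known to be computed by delta-forms. We prove this for every $n$ and for poles of any order, provided that compactly supported and ordinary cohomology agree on every cut. When all variables are regulated and the regulated cohomology is non-zero, this condition is also necessary. The obstruction consists of extra poles in the regulators, which come from divisors at infinity and which we locate exactly. We give a decomposition formula that remains valid in their presence and includes magic relations. For the one-loop light-by-light box, we show that the usual regulated decomposition has no limit, whatever basis is chosen.

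## 1 Introduction

Intersection numbers pair the twisted cohomology of a multivalued function, the *twist*, with its dual [2]. For Feynman integrals they replace the solution of integration-by-parts (IBP) identities by a projection onto master integrals [3, 4]. Their evaluation has advanced through polynomial division [5, 1], companion matrices [6] and new parametrizations [7].

The twist does not regulate the poles of the propagators. One remedy is to multiply it by factors $z_i^{\rho_i}$ and to remove the *regulators* $\rho_i$ at the end [4]. Another is relative twisted cohomology [8], where the dual basis consists of *delta-forms* supported on cuts [9, 10]. Fontana and Peraro [5] observed that the leading terms in the regulator suffice. Brunello, Chestnov, Crisanti, Frellesvig, Mandal and Mastrolia [1] proved for 1-forms that these leading terms are the intersection numbers with delta-forms, and then applied the same rule to $n$-forms.

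Partial results are available for $n>1$. Chen and Feng [11] used both approaches in their leading-order analysis of $\mathrm d\log$ forms. Brunello, Chestnov and Page [12] recently obtained the limit of the first two terms of the large-$\varepsilon$ expansion. They use one common regulator, assume that the critical points stay finite and non-degenerate, and leave the degenerate case open. Crisanti, Frellesvig, Pokraka and Smith [13] pointed out that delta-forms run into difficulties in the presence of magic relations.

In this work, we treat the limit exactly in the dimension, with independent regulators, for arbitrary polynomial twists.

1. The result of [1] holds for $n$-forms whenever the twist is *clean*, in the sense of Section 2.2 (Theorem 1).
2. The polar hyperplanes through $\rho=0$ are determined exactly by Euler characteristics of boundary divisors. All the leading terms exist if and only if the twist is clean (Theorem 2).
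3. Clean or not, regulated intersection numbers determine the complete IBP decomposition. A square intersection matrix suffices exactly when the number of master integrals equals the signed Euler characteristic (Theorem 3).

The last two statements assume that all variables are regulated and that the Euler characteristic is non-zero. We also prove that a count of critical points certifies cleanness.

Our tools are logarithmic de Rham complexes [14, 15, 16] and the algebraic Mellin transform [17, 18, 19]. Euler characteristics of boundary divisors are familiar from determinants of periods [17] and from non-resonance conditions for hyperplane arrangements [20]. Related hyperplanes occur as critical slopes in likelihood geometry [21].

This work is organized as follows. Section 2 fixes the definitions, and Section 3 analyses the boundary divisors. Section 4 contains the main results, which are applied in Section 5. We conclude in Section 6. Two appendices contain the proofs of the boundary lemma and of the counting test.

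## 2 Integrals and Twisted Cohomology Groups

Let $u=\prod_j B_j^{\gamma_j}$, with non-zero polynomials $B_j(z_1,\dots,z_n)$, and let $\omega=\mathrm d\log u$. The exponents are *generic*: $1$ and the $\gamma_j$ are linearly independent over $\mathbb Q$. For a Baikov or Lee–Pomeransky polynomial this means that the dimension $d$ is not rational.

Forms may have poles in the first $m\le n$ variables. With $[m]=\{1,\dots,m\}$, put

$$X=\Big\{\prod_jB_j\neq0\Big\}\subset\mathbb C^n,\qquad D_i=X\cap\{z_i=0\},\qquad D=\bigcup_{i\in[m]}D_i,\qquad U=X\setminus D .$$

We set $\nu=(-1)^n\chi(U)$. The space of integrands modulo IBP identities is $H^n(U,\nabla_\omega)$, where $\nabla_\omega=\mathrm d+\omega\wedge$. We often denote a top form and its coefficient by the same letter.

### 2.1 Regulated intersection numbers

The regulated connection is $\omega_\rho=\omega+\sum_{i\le m}\rho_i\,\mathrm d\log z_i$. Let $F=\mathbb C(\rho)$. Let $R\subset F$ be the local ring of functions regular at $\rho=0$, with maximal ideal $\mathfrak m$. A function in $F$ has a finite limit at $\rho=0$ exactly when it belongs to $R$.

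To keep track of the limit we use the $R$-modules

$$M^\pm=H^n\big(\Omega^\bullet(U)\otimes R,\ \nabla_{\pm\omega_\rho}\big),\qquad M:=M^+ .$$

Then $M\otimes F$ is the regulated cohomology, while $M/\mathfrak mM=H^n(U,\nabla_\omega)$.

If every dual class $h$ has a unique compactly supported class $\iota(h)$ above it, the intersection number is

$$\langle\varphi|h\rangle_\rho=\frac{(-1)^{n(n-1)/2}}{(2\pi i)^n}\int_U\varphi\wedge\iota(h).\tag{2.1}$$

Given bases $e_i$ and $h_j$, the master decomposition formula [3] reads

$$\varphi=\sum_ic_i(\rho)\,e_i,\qquad c_i(\rho)=\sum_j\langle\varphi|h_j\rangle_\rho\,(\mathbf C^{-1})_{ji},\qquad \mathbf C_{ij}=\langle e_i|h_j\rangle_\rho .\tag{2.2}$$

### 2.2 Relative twisted cohomology and delta-forms

Let $\Omega^\bullet(X,D)$ consist of the regular forms on $X$ whose pull-back to every $D_i$ vanishes. It equals the space of sections of $\Omega_X^\bullet(\log D)(-D)$, so it is stable under $\nabla_{-\omega_\rho}$. Put

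$$N=H^n\big(\Omega^\bullet(X,D)\otimes R,\ \nabla_{-\omega_\rho}\big).$$

This module is generated by the regular $n$-forms on $X$. Its reduction $N/\mathfrak mN$ is the relative cohomology $H^n(X,D;\nabla_{-\omega})$.

For $S\subset[m]$, the *cut* $X_S$ is the locus in $X$ where $z_i=0$ for all $i\in S$. We write $u_S=u|_{X_S}$ and $\rho_S=\prod_{i\in S}\rho_i$. The symbol $\operatorname{Res}_S$ denotes the iterated residue in the variables of $S$.

For a regular top form $\phi$ on $X_S$, choose a regular extension $\tilde\phi$ of its coefficient to $X$. The *delta-form* is the class

$$\delta_S\phi=\Big(\prod_{i\in S}\nabla_i\Big)\tilde\phi\ \in H^n(X,D;\nabla_{-\omega}),\qquad \nabla_i=\partial_i-\partial_i\log u .\tag{2.3}$$

Each $\nabla_i$ realizes the connecting homomorphism for restriction to $z_i=0$. Hence the class does not depend on the extension, and it is zero when $X_S$ is empty.

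To insert delta-forms in (2.1), one needs the operation $\iota$ on every cut.

**Definition.** The twist is *clean* if

$$H^q_c(X_S,\nabla_{-\omega})\longrightarrow H^q(X_S,\nabla_{-\omega})$$

is bijective for all $q$ and all $S\subset[m]$, including $S=\varnothing$.

By the long exact sequences of pairs, the same then holds for each $X_S$ relative to the remaining $D_i$. Thus (2.1) defines a pairing $\langle\cdot|\cdot\rangle_S$ at $\rho=0$ on each cut. Its left argument may have poles on the remaining $D_i$, and its right argument is a relative class. One has [9]

$$\langle\varphi|\delta_S\phi\rangle=\Big\langle\operatorname{Res}_S\Big(\frac{u}{u_S}\varphi\Big)\,\Big|\,\phi\Big\rangle_S .\tag{2.4}$$

Indeed, for $S=\{1\}$, extend $\iota(\phi)$ as $(1-\theta)(u/u_S)\,\iota(\phi)$, where $\theta=\theta(|z_1|-\epsilon)$. The covariant derivative of this extension is $-(u/u_S)\,\mathrm d\theta\wedge\iota(\phi)$. Up to the orientation convention, this is the delta-form of [1, 9]. Integration over $z_1$ gives the residue, and iteration gives (2.4).

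## 3 Intersection Numbers and Boundary Divisors

In this section we express the dependence on $\rho$ through the boundary of a compactification.

### 3.1 Logarithmic complexes

Choose a smooth projective $\bar X\supset X$ such that $Y=\bar X\setminus U$ has simple normal crossings. For a component $E$ of $Y$, let $E^\circ$ be the set of its points that lie on no other component. The residue of $\omega_\rho$ along $E$ is

$$\alpha_E=\sum_j\gamma_j\operatorname{ord}_EB_j+v_E\cdot\rho,\qquad v_E=(\operatorname{ord}_Ez_i)_{i\le m}.$$

We call $E$ *untwisted* if $\operatorname{ord}_EB_j=0$ for all $j$. The closures $\bar D_i$ are untwisted, and we call the other untwisted components *hidden*. A hidden component lies at infinity, because a divisor along which all $z_i$ are regular and all $B_j$ are units meets $X$.

For a divisor $A=\sum a_EE$ supported on $Y$, put

$$\mathcal K^\pm(A)=\mathbf R\Gamma\big(\bar X,\ \Omega^\bullet_{\bar X}(\log Y)(A)\otimes\mathbb C[\rho],\ \nabla_{\pm\omega_\rho}\big).$$

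The filtration by form degree shows that this is a perfect complex of $\mathbb C[\rho]$-modules. Its Euler characteristic is $\chi(U)$, and its formation commutes with substituting values for $\rho$.

**Lemma 1.** Let $\lambda=\pm\alpha_E-a_E$, and let $\mathcal Q$ be the cone of $\mathcal K^\pm(A-E)\to\mathcal K^\pm(A)$.

(a) $\mathcal Q$ is acyclic after inverting $\lambda$.

(b) If $\lambda$ is not constant, then after localizing at the prime $(\lambda)$,
$$\sum_q(-1)^q\operatorname{length}H^q(\mathcal Q)=-\chi(E^\circ).$$

Part (a) is the homotopy argument of [15]. Both parts are proved in Appendix A.

By genericity, $\lambda$ is a unit of $R$ unless $E$ is untwisted and $a_E=0$. Hence $\mathcal K^\pm(A)\otimes R$ depends only on the set $I$ of untwisted components with $a_E<0$. We denote it by $\mathcal H^\pm_I$. There are natural maps $\mathcal H^\pm_I\to\mathcal H^\pm_{I'}$ for $I\supset I'$. We identify $J\subset[m]$ with $\{\bar D_i:i\in J\}$, and we use three standard facts.

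**(i) Affine models.** Let the coefficients $a_E$ on $\bar X\setminus X$ tend to infinity. This identifies $\mathcal H^\pm_J$ with the global sections of $\Omega^\bullet_X(\log D)(-\sum_{i\in J}D_i)\otimes R$. In the same way $\mathcal H^\pm_\varnothing\simeq\Omega^\bullet(U)\otimes R$. In particular, $M^\pm=H^n(\mathcal H^\pm_\varnothing)$ and $N=H^n(\mathcal H^-_{[m]})$ are finitely generated.

**(ii) Comparison** [14, 15]. At $\rho=0$, the complex $\mathcal H^\pm_I$ computes the cohomology of the local system extended by zero across $I$ and by derived direct image across the other components. Across twisted components the two extensions agree. Thus $\mathcal H^\pm_{\rm all}$ computes $H_c^\bullet(U)$.

**(iii) Duality.** Serre duality between $A$ and $-A-Y$ gives

$$\mathcal H^-_{I^c}\simeq\mathbf R\operatorname{Hom}_R(\mathcal H^+_I,R)[-2n].\tag{3.1}$$

For numerical $\rho$ this is Poincaré duality, so it yields the pairing (2.1); see [16, §2.1].

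### 3.2 Regulators on all variables

In this subsection, $m=n$ and $\nu\ne0$. The first assumption is the standard setting in the Lee–Pomeransky representation. In the Baikov representation it means that irreducible scalar products are regulated too.

Every hidden $v_E$ now has a negative entry, so all untwisted $v_E$ are non-zero. By Lemma 1(a), all the $\mathcal H_I^\pm$ with a given sign agree over $F$. By (i) and (iii), their cohomology over $F$ lies in degree $n$ and has dimension $\nu$. Hence (2.1) is defined and non-degenerate over $F$.

Write $\vartheta_i=z_i\partial_i$ and $V=\mathcal O(U)\,u$. Let $\mathscr D$ be the algebra generated by the $z_i^{\pm1}$ and the $\vartheta_i$.

**Lemma 2.** The $\mathscr D$-module $V$ is simple, and $M=V\otimes_{\mathbb C[\rho]}R$, where $\rho_i$ acts as $-\vartheta_i$. For every $J\subset[n]$, the complex $\mathcal H^\pm_J$ has cohomology only in degree $n$, and that cohomology is torsion-free.

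*Proof.* We treat the sign $+$; the other is identical. Put $V_J=(\prod_{i\in J}z_i)\,\mathcal O(X)\,u$. In the frame $\mathrm d\log z_i$, the complex in (i) is the localization of the Koszul complex of the commuting operators $\vartheta_i+\rho_i$ on $V_J[\rho]$.

These operators are monic in distinct variables. So the only cohomology is $V_J$, in degree $n$, with $\rho_i=-\vartheta_i$. The same holds for $V\supset V_J$. This is the Mellin transform of [17, 18].

Let $B=\prod_jB_j$. On $U$, the module $V$ is a rank-one connection, so a non-zero submodule contains $B^ku$ for some $k$. By Sabbah and Gyoja [22], there is a functional equation

$$b(s)\prod_jB_j^{s_j}=P(s,z,\partial)\prod_jB_j^{s_j+1},$$

where $P$ is a polynomial differential operator and $b$ is a product of non-constant affine-linear forms with rational coefficients. By genericity, $b$ does not vanish at any integer translate of $\gamma$. The submodule therefore contains every $B^ku$ and equals $V$.

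The $\mathbb C[\rho]$-torsion of $V$ is a $\mathscr D$-submodule. It is proper because $\nu\neq0$, so it is zero. ∎

#### Shifts of the exponents

The hyperplanes $v_E^\perp$, for untwisted $E$, and the coordinate hyperplanes divide $\mathbb R^n$ into open chambers. For a chamber $\mathfrak c$, let $I(\mathfrak c)$ be the set of untwisted $E$ such that $v_E$ is positive on $\mathfrak c$.

**Lemma 3.** The complex $\mathcal H^\pm_{I(\mathfrak c)}$ is a free module $L^\pm_{\mathfrak c}\subset M^\pm$, placed in degree $n$. Let $f_1,\dots,f_\nu$ be forms independent of $\rho$ that give a basis of $M^\pm\otimes F$. Then the $z^kf_j$ are a basis of $L^\pm_{\mathfrak c}$ for every integer point $k\in\mathfrak c$ that is far enough from the walls and lies outside a fixed algebraic hypersurface.

We call such $k$ *admissible*. They exist because the integer points of a translated open cone are Zariski dense.

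*Proof.* Choose $A$ so that the $f_j$ are sections of $\Omega^n_{\bar X}(\log Y)(A)$. They define a map of perfect complexes $\mathbb C[\rho]^\nu[-n]\to\mathcal K^\pm(A)$. It is a quasi-isomorphism over $F$, and hence wherever some non-zero polynomial $\Delta(\rho)$ does not vanish.

Multiplication by $z^k$ identifies $\mathcal K^\pm(A)$ near $\rho=\pm k$ with $\mathcal K^\pm(A-\operatorname{div}z^k)$ near $\rho=0$. The new coefficients are $a_E-v_E\cdot k$. Far from the walls, the untwisted components with negative coefficient are exactly those in $I(\mathfrak c)$.

Taking $\Delta(\pm k)\neq0$ gives the basis. The map to $M^\pm$ is injective because its source is free and it is bijective over $F$. ∎

#### Multiplicities

For a primitive vector $v\in\mathbb Z^n$, define

$$\mu(v)=(-1)^{n-1}\sum_{\substack{E\ \text{untwisted}\\ v_E\in\mathbb Z_{>0}\,v}}\chi(E^\circ).\tag{3.2}$$

Localize at the prime $\mathfrak p=(v\cdot\rho)$. By Lemma 1(a), only the components with $v_E$ parallel to $v$ matter. Suppose that $I\supset I'$ and that both localized complexes are torsion-free modules in degree $n$. Applying Lemma 1(b) to one component at a time gives

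$$\operatorname{length}_{\mathfrak p}\frac{H^n(\mathcal H^\pm_{I'})}{H^n(\mathcal H^\pm_{I})}=(-1)^{n-1}\sum_{E\in I\setminus I',\ v_E\parallel v}\chi(E^\circ).\tag{3.3}$$

At every height-one prime not of this form, the two modules agree. In particular,

$$\operatorname{length}_{\mathfrak p}(M^\pm/L^\pm_{\mathfrak c})=\mu(v)\qquad\text{if $v$ is positive on }\mathfrak c .\tag{3.4}$$

Hence $\mu(v)\geq0$. By Lemma 3, $\mu(v)$ does not depend on $\bar X$. By (3.2), it does not depend on $\gamma$.

We call $v$ a *hidden ray* if $\mu(v)>0$ and $v$ is not one of the standard basis vectors. The $\bar D_i$ contribute only to the standard basis vectors, and hidden components never do.

We shall use one algebraic fact twice.

**(∗)** If a free $R$-module is contained in a torsion-free one, and the two agree at every height-one prime, then they are equal.

This holds because $R$ is normal, so a free module is the intersection of its height-one localizations.

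## 4 From Cohomology to Relative Cohomology

### 4.1 Intersection numbers for $n$-forms in the vanishing regulator limit

In this subsection, $m\le n$ is arbitrary.

**Theorem 1.** Let the twist be clean. Then $M$ and $N$ are free of rank $\nu$. The regulated intersection number exists and gives a perfect pairing $M\times N\to R$, whose value at $\rho=0$ is the relative pairing.

Let $h$ have poles of any order along the $D_i$ with $i\in S$, and none along the other $D_i$. Then, for every $\varphi$, the function $\rho_S\langle\varphi|h\rangle_\rho$ is regular at $\rho=0$, and

$$\langle\varphi|h\rangle_{\rm LT}:=\lim_{\rho\to0}\rho_S\langle\varphi|h\rangle_\rho=\Big\langle\operatorname{Res}_S\Big(\frac{u}{u_S}\varphi\Big)\,\Big|\,\operatorname{Res}_S\Big(\frac{u_S}{u}h\Big)\Big\rangle_S .\tag{4.1}$$

The right-hand side is read as zero if $X_S$ is empty.

*Proof.* By (ii) and cleanness, the cone of $\mathcal H^-_{\rm all}\to\mathcal H^-_{[m]}$ is acyclic at $\rho=0$. It is perfect, so it is acyclic over $R$ by Nakayama's lemma.

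At $\rho=0$, the target has no cohomology above degree $n$, by (i). The source has none below degree $n$, by (i) and (iii). A perfect complex over $R$ whose reduction lies in a single degree is a free module in that degree. Thus $N$ is free of rank $\nu$, and (3.1) identifies $M$ with its dual.

The map $\mathcal H^-_{[m]}\to\mathcal H^-_\varnothing$ is a quasi-isomorphism over $F$, by Lemma 1(a). So this perfect pairing is (2.1).

Now write $h=f\prod_{i\in S}z_i^{-k_i-1}$, with $f$ regular on $X$ and $k_i\ge0$. For any $g\in\mathcal O(U)$, the form $(\nabla_i-\rho_i/z_i)(gz_i^{-k})$ is exact. Therefore

$$(k+\rho_i)\,g\,z_i^{-k-1}\sim z_i^{-k}\,\nabla_ig .$$

The $\nabla_i$ commute, and iteration gives the exact identity

$$\rho_S\,h\ \sim\ \prod_{i\in S}\frac{\nabla_i^{\,k_i+1}}{(1+\rho_i)\cdots(k_i+\rho_i)}\,f .\tag{4.2}$$

The right-hand side is regular on $X$, so it defines an element of $N$. This proves regularity. By (2.3), its value at $\rho=0$ is $\delta_S\phi$, where

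$$\phi=\prod_{i\in S}\frac{\nabla_i^{k_i}}{k_i!}f\,\Big|_{X_S}=\operatorname{Res}_S\Big(\frac{u_S}{u}h\Big).$$

Equation (2.4) completes the proof. ∎

For $n=1$ and $S=\{1\}$, equation (4.1) is the product of two residues found in [1]. It also shows that higher poles of $h$ require no derivatives of delta-forms. They only change the form $\phi$ on the cut.

### 4.2 Hidden poles

Identity (4.2) did not use cleanness. For any twist, the rescaled forms $\rho_Sh$ lie in the image of $N$, and those with $S=\varnothing$ generate it. We call the functions $\rho_S\langle\varphi|h\rangle_\rho$, with $h$ as in Theorem 1, the *rescaled intersection numbers*.

**Theorem 2.** Let $m=n$ and $\nu\neq0$.

(a) The polar divisors of the intersection numbers that pass through $\rho=0$ are exactly the hyperplanes $v\cdot\rho=0$ with $\mu(v)>0$. The order of such a pole is at most $\mu(v)+\mu(-v)$. For the rescaled intersection numbers, the polar divisors through $\rho=0$ are exactly the hyperplanes of the hidden rays.

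(b) The following are equivalent:

1. the twist is clean;
2. every rescaled intersection number has a finite limit at $\rho=0$;
3. there are no hidden rays.

In (a), "exactly" means that each listed hyperplane is a pole for some pair of forms.

*Proof.* (a) Let $\mathfrak p$ be a height-one prime of $R$. By Lemma 2, $M_{\mathfrak p}$ is free over the discrete valuation ring $R_{\mathfrak p}$. By (3.1), the localization of $\mathcal H^-_{\rm all}$ is its dual $M_{\mathfrak p}^*$, in degree $n$. Thus

$$M_{\mathfrak p}^*\subset N_{\mathfrak p}\subset M^-_{\mathfrak p}.$$

Here $M_{\mathfrak p}^*$ consists of the dual classes whose intersection numbers with $M$ have no pole at $\mathfrak p$.

The three modules coincide unless $\mathfrak p=(v\cdot\rho)$. In that case (3.3) shows that $M^-_{\mathfrak p}/M^*_{\mathfrak p}$ has length $\mu(v)+\mu(-v)$. The length of $N_{\mathfrak p}/M^*_{\mathfrak p}$ is the same sum with standard basis vectors omitted. Since $\mu\ge0$, this proves (a).

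(b) Theorem 1 gives $1\Rightarrow2$, and part (a) gives $2\Rightarrow3$.

Assume 3. Fix $J\subset[n]$, and take a chamber $\mathfrak c$ on which $k_i>0$ exactly for $i\in J$. Consider the maps

$$\mathcal H^-_{J\cup\text{hidden}}\longrightarrow\mathcal H^-_{I(\mathfrak c)}\longrightarrow\mathcal H^-_J .\tag{4.3}$$

By Lemmas 2 and 3, the second map includes a free module in a torsion-free one. By (3.3) and assumption 3, it is bijective at every height-one prime. By (∗), it is bijective.

The first map is dual to $\mathcal H^+_{I(-\mathfrak c)}\to\mathcal H^+_{[n]\setminus J}$, which is bijective by the same argument. So the composite (4.3) is a quasi-isomorphism for every $J$.

Now set $\rho=0$. Let $\mathcal L$ be the local system of $\nabla_{-\omega}$ on $X$, and let $j_i:X\setminus D_i\to X$ be the inclusion. Let $\Lambda(G_1,\dots,G_n)$ be the cone of

$$\mathbf R\Gamma_c(X,G)\to\mathbf R\Gamma(X,G),\qquad G=\mathcal L\otimes G_1\otimes\dots\otimes G_n .$$

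By (ii), we have shown that $\Lambda=0$ whenever each $G_i$ is $j_{i!}\mathbb C$ or $\mathbf Rj_{i*}\mathbb C$. Fix all arguments except the $i$-th, and use the triangles

$$j_{i!}\mathbb C\to\mathbb C\to\mathbb C_{D_i},\qquad \mathbb C\to\mathbf Rj_{i*}\mathbb C\to\mathbb C_{D_i}[-1].$$

They give $\Lambda(\mathbb C)\simeq\Lambda(\mathbb C_{D_i})\simeq\Lambda(\mathbb C)[2]$. These complexes are bounded, so they vanish.

Repeating this for $i=1,\dots,n$, we obtain $\Lambda=0$ whenever each $G_i$ is $\mathbb C$ or $\mathbb C_{D_i}$. This is cleanness. ∎

For $n=1$ and $\nu\ne0$, some $B_j$ is non-constant, so the point at infinity is twisted. This is why no hidden poles appear in the derivation of [1].

### 4.3 Integral decompositions in the vanishing regulator limit

The coefficients $c_i$ may have limits even when the leading terms do not. The next theorem covers both situations.

**Theorem 3.** Let $m=n$ and $\nu\neq0$. Let $f_j$ and $h_j$ be forms independent of $\rho$ that give bases of the regulated cohomology and of its dual.

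(a) The forms $z^kf_j$, with one admissible $k$ for each chamber, span $H^n(U,\nabla_\omega)$. For any spanning list $e_1,\dots,e_p$ and any $\varphi$, the system

$$\langle\varphi|h_j\rangle_\rho=\sum_{i=1}^pc_i(\rho)\,\langle e_i|h_j\rangle_\rho,\qquad j=1,\dots,\nu,\tag{4.4}$$

has a solution regular at $\rho=0$. The values $c(0)$ of the regular solutions are exactly the vectors for which $\varphi=\sum_ic_i(0)\,e_i$ in $H^n(U,\nabla_\omega)$.

(b) One has $\dim H^n(U,\nabla_\omega)\geq\nu$. If equality holds, then for every basis of this space the coefficients (2.2) tend to the IBP coefficients. If the inequality is strict, then for every choice of $\nu$ basis forms, some coefficient of some $\varphi$ has no finite limit.

(c) Suppose that all $v$ with $\mu(v)>0$ lie in an open half-space, so that they are positive on some chamber $\mathfrak c$. Then $H^q(U,\nabla_\omega)=0$ for $q\neq n$, and equality holds in (b). For admissible $k\in\mathfrak c$, all intersection numbers with the dual forms $z^kh_j$ are regular at $\rho=0$. With these dual forms and any basis of $H^n(U,\nabla_\omega)$, the matrix $\mathbf C$ is invertible at $\rho=0$.

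*Proof.* (a) Let $W$ be the image of $H^n(\mathcal K^+(-Y))$ in $V$. It is non-zero, and $\sum_{k\in\mathbb Z^n}z^kW$ is a $\mathscr D$-submodule. By Lemma 2, this sum is $V$.

After localization, $z^kW$ lies in the image of $\mathcal H^+_I$, where $I=\{E\text{ untwisted}:v_E\cdot k\ge0\}$. This set contains $I(\mathfrak c)$ whenever $k$ lies in the closure of $\mathfrak c$. Hence $M=\sum_{\mathfrak c}L^+_{\mathfrak c}$, and Lemma 3 gives the spanning list.

Any spanning list generates $M$, by Nakayama's lemma. Since $M$ is torsion-free, (4.4) with $c_i\in R$ is equivalent to $\varphi=\sum_ic_ie_i$ in $M$. So regular solutions exist, and each reduces to an IBP decomposition.

Conversely, suppose that $\varphi-\sum_ic_i^0e_i\in\mathfrak mM$ for constants $c_i^0$. This difference is a combination of the $e_i$ with coefficients in $\mathfrak m$. We therefore obtain a regular solution with $c(0)=c^0$.

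(b) The module $M$ has rank $\nu$, and its minimal number of generators is $\dim M/\mathfrak mM$. This gives the inequality. In the case of equality, apply (a) with $p=\nu$. If all coefficients with respect to $\nu$ basis forms are regular, torsion-freeness shows that these forms generate $M$, which forces equality.

(c) By (3.4), $L^+_{-\mathfrak c}$ and $M$ agree at every height-one prime. By (∗), they are equal. So $\mathcal H^+_\varnothing$ is a free module in degree $n$, which gives the vanishing and the dimension. By (3.1), the dual of $L^+_{-\mathfrak c}$ is $L^-_{\mathfrak c}$, and the $z^kh_j$ are a basis of the latter. ∎

Taking $\varphi=0$ in (a) gives every IBP relation among the $e_i$, including the magic relations. In case (c), no rescaling by $\rho$ is needed at all.

### 4.4 Choice of basis elements

For a clean twist and any $m$, the cohomology of each cut lies in its middle degree. Choose bases $\phi_{S,a}$ and $\phi^\vee_{S,b}$ of this cohomology and of its dual, and put

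$$e_{S,a}=\frac{\tilde\phi_{S,a}}{\prod_{i\in S}z_i},\qquad h_{S,b}=\frac{\tilde\phi^\vee_{S,b}}{\prod_{i\in S}z_i}.$$

By inclusion–exclusion, each list has $\sum_S(-1)^{n-|S|}\chi(X_S)=\nu$ members. By (4.1), $\langle e_{S,a}|h_{S',b}\rangle_{\rm LT}$ vanishes unless $S'\subset S$. The diagonal blocks are the intersection matrices of the cuts.

Thus $\mathbf C_{\rm LT}$ is block triangular and invertible. Rescaling the columns in (2.2) gives

$$c_i(0)=\sum_j\langle\varphi|h_j\rangle_{\rm LT}\,(\mathbf C_{\rm LT}^{-1})_{ji}.\tag{4.5}$$

This proves the leading-term decomposition formula of [1, 5] for $n$-forms with a clean twist.

Cleanness can be certified without constructing $\bar X$.

**Proposition 4 (counting test).** Let $m=n$ and $\nu\neq0$. Suppose that the isolated solutions in $X$ of

$$\sigma_i:=z_i\,\partial_i\log u=0,\qquad i=1,\dots,n,$$

have total multiplicity $\nu$. Then the twist is clean, and hence it is also clean for every smaller $m$.

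The proof is in Appendix B. Suppose that $\log u_S$ has finitely many critical points on every cut, and let $\nu_S$ be their number with multiplicities [23]. Intersection multiplicities are additive in each equation, so the hypothesis becomes

$$\sum_S\nu_S=\nu .$$

Agreement between the sector-by-sector count and the regulated count therefore guarantees (4.1) and (4.5). These then hold exactly in $d$, along every path to $\rho=0$, even if the critical points are degenerate.

## 5 Applications

We use the one-loop Baikov representation, with non-zero external Gram determinant. The twist is $u=B^\gamma$, where $B$ is proportional to $\ell_\perp^2$, the squared transverse part of the loop momentum. All variables are regulated.

### 5.1 One-loop families

On a non-empty cut of dimension $p$, an affine change of coordinates brings $B$ to one of three forms. Below, $Q$ is a quadratic form and $c\ne0$.

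- **$B=w_1+Q(w_2,\dots,w_p)$ or $B=Q$.** The map $B:X_S\to\mathbb C^*$ is a fibration with finite monodromy, so both cohomologies vanish. The uncut space $X$ is of this type.
- **$B=c+Q$ with $Q$ non-degenerate.** The compactification in $\mathbb P^p$ has normal crossings and only twisted components. The two cohomologies agree. They are one-dimensional, since $\chi(X_S)=(-1)^p$.
- **$B=c+Q$ with $Q$ of rank $p'<p$.** The cut is the product of the previous case with $\mathbb C^{p-p'}$. So $H^{p'}\neq0$, while $H_c^{p'}=0$.

A one-loop twist is thus clean exactly when the third case occurs on no cut. That case requires the Gram determinant of the sector to vanish. In particular, the Bhabha box family of [1] is clean for generic kinematics.

### 5.2 One-loop triangle for Higgs production

Take

$$z_1=(\ell-p_1)^2-m_t^2,\qquad z_2=\ell^2-m_t^2,\qquad z_3=(\ell+p_2)^2-m_t^2,$$

with $p_1^2=p_2^2=0$ and $2p_1\cdot p_2=s$. On the cut $z_1=0$,

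$$B=s\,\ell_\perp^2=z_2^2+sz_2+sm_t^2-z_2z_3 .$$

We assume $sm_t^2(s-4m_t^2)\neq0$. As $\bar X$ we use the smooth toric surface with the following rays, listed in cyclic order.

| $v_E$ | $(1,0)$ | $(0,1)$ | $(-1,-1)$ | $(0,-1)$ | $(1,-1)$ |
|---|---|---|---|---|---|
| $\alpha_E$ | $\rho_2$ | $\rho_3$ | $-2\gamma-\rho_2-\rho_3$ | $-\gamma-\rho_3$ | $\rho_2-\rho_3$ |
| points on $B=0$ | 0 | 2 | 1 | 0 | 1 |

The curve $B=0$ is smooth and rational, and it meets these divisors transversally. Hence $\nu=2$, $\mu(0,1)=2$ and $\mu(1,-1)=1$, while all other multiplicities vanish. The ray $(1,-1)$ is hidden.

For the triangle $e=\mathrm d\log z_2\wedge\mathrm d\log z_3$, the residue formula for logarithmic forms [16] is the sum of $1/(\alpha_E\alpha_{E'})$ over the five torus-fixed points. It gives

$$\langle e|e\rangle_\rho=\frac{2\gamma}{\rho_3\,(\rho_2-\rho_3)\,(2\gamma+\rho_2+\rho_3)} .\tag{5.1}$$

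The delta-form gives $\langle e|\delta_{23}\rangle=1$. In contrast, $\rho_2\rho_3\langle e|e\rangle_\rho$ behaves as $\rho_2/(\rho_2-\rho_3)$. With a common regulator $\rho_2=\rho_3$, the intersection number does not exist.

Theorem 3(c) nevertheless applies, with $k_2>k_3>0$, and shows that this cut has two master integrals. The sector count finds three isolated critical points, for the triangle, the bubble and the tadpole. The discrepancy is the magic relation

$$(\partial_3+\partial_3\log u)\,(B/z_2)=-(\gamma+1),$$

which makes the tadpole exact on the cut.

### 5.3 One-loop box for light-by-light scattering

Let $z_i=(\ell+q_i)^2-m_e^2$, with indices modulo 4, and let $p_i=q_{i+1}-q_i$. The kinematics is

$$p_i^2=0,\qquad (q_1-q_3)^2=s,\qquad (q_2-q_4)^2=t,$$

with generic $s$, $t$ and $m_e$.

On each of the fifteen cuts with $S\ne\varnothing$, we have $B=c+Q$ with $c\ne0$. The form $Q$ is non-degenerate, except on the four cuts $\{i,i+1\}$, where it has rank one in two variables. Section 5.1 gives $\nu=11-4=7$.

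The vector field $\xi_i=p_i\cdot\partial/\partial\ell$ preserves $B$. It acts by

$$\xi_iz_j=z_{i+1}-z_i+(q_j-q_i)^2-(q_j-q_{i+1})^2,$$

so it is divergence-free in the $z_j$. Write $b_{ij}=1/(z_iz_j)$ and $T_{ijk}=1/(z_iz_jz_k)$. Applying $\xi_1$ to $z^\rho\,b_{12}$ gives, in $M$,

$$0=\frac{\rho_1-1}{z_1^2}-\frac{\rho_2-1}{z_2^2}+(\rho_2-\rho_1)\,b_{12}+\rho_3\,(b_{13}-b_{23}+sT_{123})+\rho_4\,(b_{14}-b_{24}-tT_{124}).$$

We add the four cyclic images of this identity; each step of the cycle exchanges $s$ and $t$. All tadpoles and bubbles cancel, leaving

$$s\,(\rho_1-\rho_3)\,(T_{123}-T_{134})+t\,(\rho_2-\rho_4)\,(T_{234}-T_{124})=0 .\tag{5.2}$$

The four triangles are linearly independent in $H^4(U,\nabla_\omega)$. To see this, take the residue at $z_1=z_2=z_3=0$ and integrate along a Pochhammer contour around the two zeros of $B$. This functional vanishes on exact forms and on three of the triangles. On $T_{123}$ it gives a non-zero multiple of a Beta function. The other triple cuts work in the same way.

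If $M$ were free, (5.2) would force $\rho_2-\rho_4$ to divide every coordinate of $T_{123}-T_{134}$. This class would then vanish at $\rho=0$, which is false. Therefore

$$\dim H^4(U,\nabla_\omega)\ \geq\ 8\ >\ 7=\nu .$$

By Theorem 3(b), no choice of seven basis forms gives a regulated decomposition with a limit. The rectangular system (4.4) still gives the complete IBP decomposition.

A limit along a generic line imposes the extra relation obtained from (5.2), and that relation depends on the line. It holds for the Feynman contour, where both differences vanish by symmetry. However, it is not an IBP identity, and it fails on the triple cuts.

## 6 Conclusions

We have extended the equivalence between leading terms and delta-forms from 1-forms to $n$-forms. With all variables regulated and $\nu\neq0$, we have found its exact range of validity: the absence of hidden rays. A count of critical points gives a sufficient test. Outside this range, shifted dual forms restore a square decomposition formula under a half-space condition, and the system (4.4) works without that condition.

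Two points remain open. If some irreducible scalar products are left unregulated, Theorem 1 still applies, but our proofs of the converse and of Theorem 3 do not. We have also not decided whether the two-loop families of [1] are clean; Proposition 4 offers one way to check them.

## Appendix A Proof of the Boundary Lemma

The cone $\mathcal Q$ is the hypercohomology complex of

$$\mathcal P^\bullet=\Omega^\bullet_{\bar X}(\log Y)(A)|_E\otimes\mathbb C[\rho].$$

Let $x$ be a local coordinate defining $E$, in a coordinate system adapted to $Y$. Contraction with $x\partial_x$ gives a globally defined operator $\kappa$ on $\mathcal P^\bullet$. Cartan's formula gives

$$\nabla\kappa+\kappa\nabla=\lambda ,$$

which proves (a).

The kernel and the image of $\kappa$ both equal

$$Z^\bullet=\Omega_E^\bullet\big(\log(E\setminus E^\circ)\big)\otimes\mathcal O(A)|_E\otimes\mathbb C[\rho].$$

Modulo $\lambda$, the operator $\nabla$ preserves $Z^\bullet$, and $\kappa$ is a surjective map of complexes

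$$\mathcal P^\bullet\to(Z^\bullet/\lambda Z^\bullet)[-1].$$

On its kernel, $\kappa/\lambda$ is well defined and is a contracting homotopy. So this map is a quasi-isomorphism.

The alternating sum of lengths in (b) is therefore

$$-\sum_p(-1)^p\chi\big(E,\ \Omega^p_E(\log)\otimes\mathcal O(A)\big)=-\int_Ec_{n-1}\big(T_E(-\log)\big)=-\chi(E^\circ).$$

The first equality is Hirzebruch–Riemann–Roch. The line bundle drops out because $\sum_p(-1)^p\operatorname{ch}\Omega_E^p(\log)$ begins in top degree. The second equality is the logarithmic Gauss–Bonnet formula. The same calculation on $\bar X$ gives the Euler characteristic of $\mathcal K^\pm(A)$. ∎

## Appendix B Proof of the Counting Test

We lift a basis from the critical points, as in [16, 24], while controlling the denominators at $\rho=0$. In this appendix a function $f$ stands for the form $f\,\mathrm d\log z_1\wedge\dots\wedge\mathrm d\log z_n$.

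Replace $u$ by $u^{1/\hbar}$. The commuting operators $y_i=\sigma_i+\hbar\vartheta_i$ act on $W=\mathcal O(X)[\hbar]$. By the proof of Lemma 2, they represent $-\hbar\rho_i$. Lemma 1 and the Koszul argument are algebraic, so they hold over the field $\mathbb C(\hbar)$. They show that $W$ has rank $\nu$ over $\mathbb C[y,\hbar]$.

Let $\widehat W=\prod_x\widehat{\mathcal O}_{X,x}[[\hbar]]$, where $x$ runs over the isolated solutions of $\sigma=0$. Give $\hbar$ weight two and the local coordinates weight one. Each $y_i$ raises the weight, so $\widehat W$ is a module over $\mathbb C[[y,\hbar]]$.

At each $x$, the $\sigma_i$ form a regular sequence. Hence $\widehat W/\hbar\widehat W$ is free of rank $\nu$ over $\mathbb C[[\sigma]]$, and it has a basis $f_1,\dots,f_\nu\in\mathcal O(X)$. Since $\widehat W$ is complete and has no $\hbar$-torsion, the $f_j$ are also a basis of $\widehat W$.

The map $W\to\widehat W$ is injective. So $W$ is torsion-free, and every $g\in\mathcal O(X)$ satisfies

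$$q_0(y,\hbar)\,g=\sum_jq_j(y,\hbar)\,f_j,\tag{B.1}$$

where the polynomials $q_0\neq0,q_1,\dots,q_\nu$ have no common factor. Comparison in $\widehat W$ shows that every $q_j/q_0$ is a formal power series. Therefore $q_0(0,0)\neq0$.

It follows that $q_0(-\hbar k,\hbar)$ is a non-zero polynomial in $\hbar$ for each $k\in\mathbb Z^n$. Choose a numerical $\hbar\ne0$ such that $\gamma/\hbar$ is generic and none of these polynomials vanishes, as $g$ runs over a countable basis of $\mathcal O(X)$. Only countably many values are excluded.

For this twist, multiply (B.1) by $z^k$. We find that the $z^kf_j$ generate the $R$-span of $z^k\mathcal O(X)$ in $M$. If all $k_i\le0$, this span contains $\mathcal O(X)$, so it equals $M$ by (i).

Taking $k$ admissible gives $L^+_{\mathfrak c}=M$ for every chamber $\mathfrak c$ in the negative orthant. A vector with a negative entry is positive on one of these chambers, so its multiplicity vanishes by (3.4). Thus there are no hidden rays. The multiplicities do not depend on the exponents, and Theorem 2 shows that the original twist is clean. ∎
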